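\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\bm{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cpc}{Cap}
\DeclareMathOperator{\MD}{MD}
\DeclareMathOperator{\SLC}{SLC}
\DeclareMathOperator{\MatTup}{MatTup}

\title{Short Proofs of Unique Minimization for Mixed Discriminants and Log-concave Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gurvits and Leake recently extended the uniqueness part of the van der Waerden conjecture in two directions: to mixed discriminants of nearly doubly stochastic tuples, and to doubly stochastic strongly log-concave polynomials.

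We give short, self-contained proofs of both theorems, including the explicit range in the first. There are two simplifications. A direct estimate on sums of eigenvalues replaces the capacity bounds for nearly doubly stochastic inputs. And Gurvits's induction, in the case of equality, constructs a point at which the capacity is attained, so that no theory of supports or scalings is needed. As an aside, we answer two questions of Gurvits and Leake about non-uniform marginals.
\end{abstract}

\section{Introduction}

Falikman \cite{Fal81} and Egorychev \cite{Ego81} proved that a doubly stochastic $n\times n$ matrix has permanent at least $\frac{n!}{n^n}$, and Egorychev showed that only the constant matrix attains this value. Gurvits carried both statements over to mixed discriminants \cite{Gur06}, real stable polynomials \cite{Gur08} and mixed volumes \cite{Gur09a}, and he proved the inequality for all strongly log-concave polynomials \cite{Gur09b}. Gurvits, Klein and Leake \cite{GKL24} later showed that the permanent still has a unique, rank-one minimizer when the column sums are slightly perturbed.

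Our purpose is to simplify the latest results in this line, the two main theorems of Gurvits and Leake \cite{GL26}. We state them below, and explain for each what is inherited and what has changed. The proofs assume only textbook linear algebra and analysis. Notation is collected in Section~\ref{sec:prelims}.

\subsection{Main Result: Mixed Discriminants}

The \textbf{mixed discriminant} of $n\times n$ matrices $A_1,\ldots,A_n$ is
\[
  \MD(A_1,\ldots,A_n)=\frac1{n!}\,\partial_{x_1}\cdots\partial_{x_n}\det(x_1A_1+\cdots+x_nA_n).
\]
It is symmetric and multilinear, and $\MD(A,\ldots,A)=\det A$. Let $\MatTup_n(C)$ be the set of $n$-tuples of Hermitian positive semidefinite (PSD) matrices of trace $1$ whose sum is $C$.

\begin{theorem}[{cf.\ \cite[Theorems 1.2 and 4.1]{GL26}}]\label{main-MD}
Let $n\ge2$, let $C$ be an $n\times n$ PSD matrix with trace $n$ and eigenvalues $\bm c$, and put $\delta=\frac12\|\bm c-\one\|_1$. If $\delta<1$ and
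\begin{equation}\label{eq:range}
  \frac{(1-\delta)^{n-1}}{c_1\cdots c_n}>\frac{(n-1)^{2n-3}}{n^{n-1}(n-2)^{n-2}},
\end{equation}
then $\frac1n(C,\ldots,C)$ is the only minimizer of $\MD$ on $\MatTup_n(C)$. In particular, there is $\epsilon=\epsilon(n)>0$ such that this conclusion holds whenever $\|\bm c-\one\|_1<\epsilon$.
\end{theorem}

The condition in \cite{GL26} has $(1-\delta)^n$ in the numerator, so the range above is slightly larger. The assumption $\delta<1$ is implicit in the statement there and appears in its proof. Taking diagonal matrices gives the corresponding result for the permanent.

We keep the plan of \cite{GKL24,GL26}, which is to rule out singular matrices and then use symmetry. That plan goes back to \cite[Corollary 4.2]{Gur06}, where the minimum value is found for $C$ near $I$. To carry it out, \cite{GL26} passes from the determinant to a product of linear forms, proves that capacity is invariant under transposition, and quotes the capacity bound of \cite{GL21} and the coefficient bound of \cite{Gur15}. It then applies a general theorem on minimizers of multilinear forms, built from three lemmas.

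We use none of these results. We bound the determinant directly through the sums of its smallest eigenvalues, which also gives the sharp exponent $n-1$. The coefficient bound comes from the same one-variable lemma that proves our second theorem. The symmetry step reduces to the fact that $\alpha-\beta t^2$ is constant if it has a local minimum at $t=1$. See Section~\ref{sec:MD}.

\subsection{Main Result: Strongly Log-concave Polynomials}

Write $[p]$ for the coefficient of $x_1\cdots x_n$ in $p$. Let $\SLC_n(\bm t)$ be the set of strongly log-concave $n$-homogeneous polynomials in $n$ variables with $p(\one)=1$ and $\nabla p(\one)=\bm t$.

\begin{theorem}[{\cite[Theorem 1.4]{GL26}}]\label{main-SLC}
Every $p\in\SLC_n(\one)$ satisfies $[p]\ge\frac{n!}{n^n}$, with equality exactly when $p(\bm x)=\left(\frac{x_1+\cdots+x_n}{n}\right)^n$.
\end{theorem}

Section~\ref{sec:SLC} proves the more general capacity form, \cite[Theorem 5.1]{GL26}. As in that paper, we show that $p(\bm e_i)=n^{-n}$ for all $i$ and finish by concavity. The original route to these values goes through refined capacity bounds for truncated Newton polynomials, a proof that $p$ has full support, and existence and uniqueness of capacity minimizers for both $p$ and its derivatives. We replace all of this by one extra clause in the hypothesis of Gurvits's induction (Proposition~\ref{prop:contact}), followed by the equality case of AM--GM.

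\subsection{Further Result: Non-uniform Marginals}

The same proposition leads to positive answers to Questions 1.7 and 1.8 of \cite{GL26}. The second question was asked for real stable polynomials, which form a smaller class.

\begin{theorem}\label{main-marginals}
For each $n\ge2$ there is $\epsilon>0$ such that the following hold whenever $\sum_it_i=n$ and $\|\bm t-\one\|_1<\epsilon$.
\begin{enumerate}
\item The only minimizer of $[p]$ on $\SLC_n(\bm t)$ is $\left(\frac1n\sum_it_ix_i\right)^n$.
\item Among PSD tuples with $\tr A_i=t_i$ and $\sum_iA_i=I$, the only minimizer of $\MD$ is $\frac1n(t_1I,\ldots,t_nI)$.
\end{enumerate}
\end{theorem}

This is proved in Section~\ref{sec:marginals} and is not used for the two main results.

\subsection{Open Questions}

Condition \eqref{eq:range} gives $\epsilon$ of order $n^{-3}$, and our proof of Theorem~\ref{main-marginals} gives no explicit value.

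\begin{question}
Can $\epsilon$ be chosen independently of $n$ in Theorems~\ref{main-MD} and~\ref{main-marginals}?
\end{question}

\subsection{AI Declaration}

This paper, including its proofs, was written by an AI system.

\section{Preliminaries}\label{sec:prelims}

We write $\bm x^{\bm\alpha}=\prod_ix_i^{\alpha_i}$, so that $\bm x^{\one}$ is the product of the entries of $\bm x$. The coefficient of $\bm x^{\bm\alpha}$ in $p$ is $p_{\bm\alpha}$. If $p$ is $n$-homogeneous, its value $p(\bm e_i)$ at the $i$th basis vector is the coefficient of $x_i^n$. We use the convention $0^0=1$ and the constants $g_d=\left(\frac{d-1}{d}\right)^{d-1}$, which satisfy
\[
  1=g_1>g_2>\cdots\qquad\text{and}\qquad g_1g_2\cdots g_n=\frac{n!}{n^n}.
\]

\subsection{Log-concave Polynomials}

\begin{definition}[\cite{Gur09b}]
A homogeneous polynomial with non-negative coefficients is \textbf{strongly log-concave (SLC)} if each of its non-zero partial derivatives, of every order including zero, is log-concave on the open positive orthant.
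\end{definition}

Equivalently, every such derivative $h$ satisfies $h(\frac{\bm x+\bm y}2)^2\ge h(\bm x)h(\bm y)$ on the closed orthant. So the class is preserved by positive multiples, positive rescalings of the variables, coefficientwise limits, and the map $p\mapsto\partial_{x_n}p|_{x_n=0}$. If $p\neq0$ is SLC of degree $n$, then $p^{1/n}$ is positive and $1$-homogeneous on $\R^n_{>0}$ and has convex superlevel sets. Hence \emph{$p^{1/n}$ is concave} there, and by continuity on $\R^n_{\ge0}$.

The next fact is standard (see \cite{Gar59,Gur08,BH20}). We include a proof for completeness.

\begin{lemma}\label{lem:det}
If $A_1,\ldots,A_n$ are PSD with positive definite sum, then $p(\bm x)=\det(\sum_ix_iA_i)$ is SLC.
\end{lemma}

\begin{proof}
The coefficients are non-negative by Cauchy--Binet. Call a polynomial \textbf{stable} if it has no zero in $U=\{\bm z:\operatorname{Im}z_i>0\text{ for all }i\}$. Then $p$ is stable, since $\sum_iz_iA_i$ has positive definite imaginary part on $U$.

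If $q$ is stable, factoring it in the variable $z_i$ shows that $\operatorname{Im}(\partial_{z_i}q/q)\le0$ on $U$. By the open mapping theorem, $\partial_{z_i}q$ is zero or stable. Thus every non-zero derivative $q$ of $p$ is stable and homogeneous.

Now take $\bm x>\bm0$ and $\bm v\in\R^n$. For non-real $t$, one of $\pm(\bm v+\bm x/t)$ lies in $U$, so $q(\bm x+t\bm v)\ne0$. Hence $\log q(\bm x+t\bm v)$ is a constant plus a sum of terms $\log|t-\rho|$ with $\rho$ real and non-zero. It is therefore concave near $t=0$.
\end{proof}

\subsection{Polynomial Capacity}

The \textbf{capacity} of $p$ is $\cpc(p)=\inf_{\bm x>\bm0}p(\bm x)/\bm x^{\one}$. For $p\in\SLC_n(\one)$ we have $\sum_{\bm\alpha}p_{\bm\alpha}=1$ and $\sum_{\bm\alpha}p_{\bm\alpha}\bm\alpha=\one$. So for $\bm x>\bm0$, weighted AM--GM gives
\begin{equation}\label{eq:amgm}
  p(\bm x)=\sum_{\bm\alpha}p_{\bm\alpha}\bm x^{\bm\alpha}\ge\bm x^{\one},
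\end{equation}
with equality only if $\bm x^{\bm\alpha}=\bm x^{\one}$ whenever $p_{\bm\alpha}>0$. In particular $\cpc(p)=1$.

\section{Contact Points}\label{sec:contact}

The lemma below is due to Gurvits \cite[Lemma 3.2 and Remark 3.3]{Gur08}, as is the inequality in the proposition after it \cite{Gur09b}. Our addition is the second assertion of the proposition, which carries a point of contact between $p(\bm x)$ and $\bm x^{\one}$ through the induction.

\begin{lemma}\label{lem:tangent}
Let $d\ge1$ be an integer and let $f\in\R_{\ge0}[t]$. Suppose that $f^{1/d}$ is concave on $[0,\infty)$ and that $f(t)\ge t$ for all $t>0$. Then $f'(0)\ge g_d$. If $d\ge2$ and $f'(0)=g_d$, then for some $s>0$,
\[
  f(t)=s\left(\frac{d-1+t/s}{d}\right)^d.
\]
\end{lemma}

\begin{proof}
Put $a=f(0)$ and $b=f'(0)$. If $a=0$, then $b\ge1$ by letting $t\to0$. If $d=1$, then $t\le f(t)\le a+bt$, and again $b\ge1$. So assume $a>0$ and $d\ge2$. Since $f^{1/d}$ lies below its tangent at $0$,
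\[
  t\le f(t)\le a\left(1+\frac{bt}{da}\right)^d\qquad(t\ge0).
\]
This forces $b>0$. At $s=\frac{da}{(d-1)b}$ the right side equals $bs/g_d$, so $b\ge g_d$.

If $b=g_d$, then $f(s)=s$, and the concave function $f^{1/d}$ meets its tangent at both $0$ and $s$. The two then agree on $[0,s]$. So $f(t)=a\bigl(1+\frac{t}{(d-1)s}\bigr)^d$ as polynomials, and $f(s)=s$ determines $a$.
\end{proof}

\begin{proposition}\label{prop:contact}
Let $p$ be SLC of degree $n$ in $n$ variables, with $p(\bm x)\ge\bm x^{\one}$ for all $\bm x>\bm0$. Then $[p]\ge\frac{n!}{n^n}$. If equality holds, then for each $i$ there is $\bm w>\bm0$ such that
\begin{equation}\label{eq:contact}
  p(\bm w)=\bm w^{\one}=n^n\,p(\bm e_i)\,w_i^n.
\end{equation}
\end{proposition}

\begin{proof}
We induct on $n$. For $n=1$ we have $p=[p]x_1$, and both claims are clear. For $n\ge2$ we may relabel so that $i=n$. For each $\bm y\in\R^{n-1}_{>0}$, Lemma~\ref{lem:tangent} applies to $f_{\bm y}(t)=p(\bm y,t)/\bm y^{\one}$ with $d=n$. It shows that the SLC polynomial
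\[
  q(\bm y)=\frac{\partial_{x_n}p(\bm y,0)}{g_n}=\frac{f_{\bm y}'(0)}{g_n}\,\bm y^{\one}
\]
satisfies $q(\bm y)\ge\bm y^{\one}$. By induction, $[p]=g_n[q]\ge g_n\cdots g_1=\frac{n!}{n^n}$.

If equality holds for $p$, it holds for $q$. Induction then gives $\bm y>\bm0$ with $q(\bm y)=\bm y^{\one}$, that is, $f_{\bm y}'(0)=g_n$. By Lemma~\ref{lem:tangent}, for some $s>0$,
\[
  p(\bm y,t)=\bm y^{\one}s\left(\frac{n-1+t/s}{n}\right)^n.
\]
Take $\bm w=(\bm y,s)$. Setting $t=s$ gives the first equality in \eqref{eq:contact}, and comparing coefficients of $t^n$ gives the second.
\end{proof}

\section{Unique Minimizer: Mixed Discriminant}\label{sec:MD}

The right side of \eqref{eq:range} is $g_n/g_{n-1}<1$, and the left side tends to $1$ as $\bm c\to\one$. So Theorem~\ref{main-MD}, including its last sentence, follows from this restatement.

\begin{theorem}\label{thm:MD}
Let $n$, $C$ and $\delta<1$ be as in Theorem~\ref{main-MD}, and put $\kappa=(1-\delta)^{n-1}$. If $\kappa\,g_{n-1}>g_n\det C$, then $\frac1n(C,\ldots,C)$ is the only minimizer of $\MD$ on $\MatTup_n(C)$.
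\end{theorem}

Since $\tr(I-C)=0$, the positive eigenvalues of $I-C$ sum to $\delta$. Hence $C$ is positive definite, and
\begin{equation}\label{eq:proj}
  \tr(PC)\ge m-\delta\quad\text{for every orthogonal projection $P$ of rank $m$.}
\end{equation}
Given $(A_1,\ldots,A_n)\in\MatTup_n(C)$, let $p(\bm x)=\det(\sum_ix_iA_i)$. This is SLC by Lemma~\ref{lem:det}, and $[p]=n!\MD(A_1,\ldots,A_n)$.

\paragraph{Step 1: Prove $p(\bm x)\ge\kappa\,\bm x^{\one}$ for $\bm x>\bm0$.}
Relabel so that $x_1\le\cdots\le x_n$. Let $0<\lambda_1\le\cdots\le\lambda_n$ be the eigenvalues of $X=\sum_ix_iA_i$. Fix $m$, let $P$ project onto the span of orthonormal eigenvectors for $\lambda_1,\ldots,\lambda_m$, and put $a_i=\tr(PA_i)$. Then $0\le a_i\le1$, and $\sum_ia_i\ge m-\delta$ by \eqref{eq:proj}. Therefore
\begin{align*}
  \lambda_1+\cdots+\lambda_m=\tr(PX)&=\sum_{i=1}^na_i(x_i-x_m)+x_m\sum_{i=1}^na_i\\
  &\ge\sum_{i=1}^m(x_i-x_m)+(m-\delta)x_m\\
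  &=x_1+\cdots+x_m-\delta x_m.
\end{align*}
Set $\mu_i=(1-\delta)x_i$ for $i<n$ and $\mu_n=x_n$. The sums $S_m=\sum_{i\le m}(\mu_i-\lambda_i)$ are all non-positive: for $m<n$ by the bound just proved, and for $m=n$ because $\tr X=\sum_ix_i$. The usual summation by parts for weak majorization (see \cite{MOA11}) now gives
\[
  \sum_{i=1}^n\log\frac{\mu_i}{\lambda_i}\le\sum_{i=1}^n\frac{\mu_i-\lambda_i}{\lambda_i}
  =\frac{S_n}{\lambda_n}+\sum_{m=1}^{n-1}S_m\left(\frac1{\lambda_m}-\frac1{\lambda_{m+1}}\right)\le0.
\]
Thus $p(\bm x)=\prod_i\lambda_i\ge\prod_i\mu_i=\kappa\,\bm x^{\one}$.

\paragraph{Step 2: Prove that no minimizer contains a singular matrix.}
Suppose, say, that $A_n$ is singular. Fix $\bm y\in\R^{n-1}_{>0}$. The matrix $Y=\sum_{i<n}y_iA_i+A_n$ is positive definite, and
\[
  p(\bm y,t)=\det Y\cdot\prod_{j=1}^n(1-b_j+b_jt),
\]
where $b_j\in[0,1]$ are the eigenvalues of $Y^{-1/2}A_nY^{-1/2}$. One of them is $0$. So $p(\bm y,t)^{1/(n-1)}$ is a positive multiple of a geometric mean of $n-1$ non-negative affine functions, and is concave for $t\ge0$. By Step 1, Lemma~\ref{lem:tangent} applies to $p(\bm y,t)/(\kappa\bm y^{\one})$ with $d=n-1$, and yields
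\[
  \partial_{x_n}p(\bm y,0)\ge\kappa\,g_{n-1}\,\bm y^{\one}.
\]
Proposition~\ref{prop:contact} in $n-1$ variables and our hypothesis then give
\[
  [p]\ge\kappa\,g_{n-1}\cdot g_1\cdots g_{n-1}>g_1\cdots g_n\det C=n!\MD\left(\tfrac Cn,\ldots,\tfrac Cn\right).
\]
So the tuple is not a minimizer.

\paragraph{Step 3: Move two unequal matrices apart.}
This step is a variation in two arguments, of the kind used by Hoeffding \cite{Hoe56}. Minimizers exist by compactness. Let $(A_1,\ldots,A_n)$ be one, and suppose that two of its entries differ, say $A_1\ne A_2$. Put $M=\frac12(A_1+A_2)$, $H=\frac12(A_1-A_2)$ and
\[
  \bm A(t)=(M+tH,\;M-tH,\;A_3,\ldots,A_n).
\]
Since $\tr H=0$, this tuple lies in $\MatTup_n(C)$ exactly when both $M\pm tH$ are PSD. That happens on an interval $[-T,T]$, where $T<\infty$ because $H\neq0$, and $T>1$ by Step 2. One of $M\pm TH$ is singular. By symmetry and multilinearity,
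\[
  \MD(\bm A(t))=\MD(M,M,A_3,\ldots,A_n)-t^2\MD(H,H,A_3,\ldots,A_n).
\]
This function has a local minimum at $t=1$, so it is constant. Then $\bm A(T)$ is a minimizer, contrary to Step 2. Hence all the $A_i$ are equal, and each is $C/n$. \qed

\medskip
We remark that the constant in Step 1 is optimal. Take $A_1=\bm e_1\bm e_1^*$ and $A_i=\delta\,\bm e_{i-1}\bm e_{i-1}^*+(1-\delta)\,\bm e_i\bm e_i^*$ for $i\ge2$. Then $p(\bm x)/\bm x^{\one}\to\kappa$ as all the ratios $x_{i+1}/x_i$ tend to $0$.

\section{Unique Minimizer: SLC Polynomials}\label{sec:SLC}

We now prove the capacity form of Theorem~\ref{main-SLC}.

\begin{theorem}[{\cite[Theorem 5.1]{GL26}}]\label{thm:SLC}
Let $p$ be SLC of degree $n$ in $n$ variables, and suppose that $[p]=\frac{n!}{n^n}\cpc(p)>0$. Then $p(\bm x)=(\sum_iv_ix_i)^n$ for some $\bm v>\bm0$. Under the normalization $p(\one)=1$, necessarily $\bm v=\nabla p(\one)/n$.
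\end{theorem}

This gives the equality case of Theorem~\ref{main-SLC}. The inequality there follows from \eqref{eq:amgm} and Proposition~\ref{prop:contact}.

\paragraph{Step 1: Move a contact point to $\one$.}
Divide $p$ by $\cpc(p)$, so that $p(\bm x)\ge\bm x^{\one}$ and $[p]=\frac{n!}{n^n}$. Proposition~\ref{prop:contact} gives $\bm u>\bm0$ with $p(\bm u)=\bm u^{\one}$. Replace $p$ by $p(u_1x_1,\ldots,u_nx_n)/\bm u^{\one}$. This preserves both properties, and does not affect whether $p$ is a power of a positive linear form. Now $p(\bm x)-\bm x^{\one}$ attains its minimum value $0$ at $\one$. Its gradient vanishes there, so $p\in\SLC_n(\one)$.

\paragraph{Step 2: Prove $p(\bm e_i)=n^{-n}$.}
Fix $i$ and take $\bm w$ as in \eqref{eq:contact}. The first equality there says that \eqref{eq:amgm} is tight at $\bm w$. The second shows that $x_i^n$ has a positive coefficient in $p$. Hence $w_i^n=\bm w^{\one}$, and cancelling this in \eqref{eq:contact} leaves $n^np(\bm e_i)=1$.

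\paragraph{Step 3: Apply concavity.}
We finish as in \cite{GL26}. The function $h(\bm x)=p(\bm x)^{1/n}-\frac1n\sum_ix_i$ is concave and $1$-homogeneous on $\R^n_{\ge0}$, hence superadditive. It vanishes at each $\bm e_i$, so $h\ge0$. For $\bm x\in[0,1]^n$ we get
\[
  0\le h(\bm x)\le h(\bm x)+h(\one-\bm x)\le h(\one)=0.
\]
Thus $p(\bm x)=(\frac1n\sum_ix_i)^n$ on a cube, and therefore identically. \qed

\section{An Aside on Non-uniform Marginals}\label{sec:marginals}

Here we prove Theorem~\ref{main-marginals}. Part (2) follows from part (1). Indeed, $\det(\sum_ix_iA_i)$ lies in $\SLC_n(\bm t)$, and if it equals $(\frac1n\sum_it_ix_i)^n$ then $\det A_i=(\frac1n\tr A_i)^n$, which forces $A_i=\frac{t_i}nI$.

Suppose that part (1) fails for every $\epsilon$. Then there are positive vectors $\bm t_k\to\one$ with coordinate sum $n$, and polynomials $p_k\in\SLC_n(\bm t_k)$ other than the claimed minimizer, such that $[p_k]\le\frac{n!}{n^n}\bm t_k^{\one}$. Write $\ell(\bm x)=\frac1n\sum_ix_i$.

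\paragraph{Step 1: Linearize at $\ell^n$.}
The coefficients of the $p_k$ are bounded, and by Theorem~\ref{main-SLC} the only possible limit point is $\ell^n$. So the SLC polynomials $q_k(\bm x)=p_k(x_1/t_{k,1},\ldots,x_n/t_{k,n})$ satisfy
\[
  q_k\to\ell^n,\qquad q_k\ne\ell^n,\qquad[q_k]\le\tfrac{n!}{n^n},\qquad q_k(\bm t_k)=1,\qquad\nabla q_k(\bm t_k)=\one.
\]
The last two conditions say that $\ell$ is tangent to the concave function $q_k^{1/n}$ at $\bm t_k$. Hence $\ell-q_k^{1/n}$ is convex and non-negative.

Write $q_k=\ell^n-\eta_kr_k$, where $\eta_k>0$ and the coefficient vector of $r_k$ has norm $1$. Then $\eta_k\to0$, and after passing to a subsequence, $r_k\to r\ne0$. The function
\[
  \varphi=\frac{r}{n\ell^{n-1}}=\lim_{k\to\infty}\frac{\ell-q_k^{1/n}}{\eta_k}
\]
is convex and non-negative on $\R^n_{\ge0}\setminus\{\bm0\}$. Also $\varphi(\one)=0$, because $r_k(\bm t_k)=0$.

\paragraph{Step 2: Prove $\partial_{x_n}r(1,\ldots,1,0)\ge0$.}
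There is $\bm y_k\in\R^{n-1}_{>0}$ with $\partial_{x_n}q_k(\bm y_k,0)\le g_n\bm y_k^{\one}$. Otherwise Proposition~\ref{prop:contact} would apply to $\partial_{x_n}q_k(\bm y,0)/g_n$, with equality since $[q_k]\le\frac{n!}{n^n}$, and its contact point would be such a $\bm y_k$.

Scale $\bm y_k$ to have coordinate sum $n-1$. Then $\bm y_k^{\one}\le1$ and $\partial_{x_n}(\ell^n)(\bm y_k,0)=g_n$, so
\[
  \eta_k\,\partial_{x_n}r_k(\bm y_k,0)\ge g_n(1-\bm y_k^{\one})\ge0.
\]
The left side tends to $0$. Thus $\bm y_k^{\one}\to1$, and $\bm y_k\to\one$ by the equality case of AM--GM. Dividing by $\eta_k$ and taking the limit proves the claim.

\paragraph{Step 3: Prove $r=0$.}
Let $\psi(s)=\varphi(1,\ldots,1,s)$, so that $r(1,\ldots,1,s)=n\left(\frac{n-1+s}n\right)^{n-1}\psi(s)$. By Step 2 and convexity,
\[
  0\le\frac{\partial_{x_n}r(1,\ldots,1,0)}{n\,g_n}=\psi(0)+\psi'(0)\le\psi(1)=0.
\]
So $\psi$ meets its tangent at $0$ again at $1$, and is affine on $[0,1]$. Being rational, it is affine on $[0,\infty)$. It is non-negative and vanishes at $1$, so it is zero. Hence $r(\bm e_n)=0$.

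Steps 2 and 3 apply equally to each variable, so $\varphi(\bm e_i)=0$ for all $i$. As $\varphi$ is convex and non-negative, it vanishes on the whole simplex. Thus $r=0$, a contradiction. \qed

\end{document}
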